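# Infinite-time large deviations and moments of all orders for the 3D stochastic primitive equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Zhai and Zhang proved a small-noise large deviation principle (LDP) for the 3D primitive equations on a fixed time interval. Under their hypothesis on the noise, we extend it to time windows escaping to infinity at any speed, to stationary solutions and to invariant measures. For bounded noise of any intensity, we also prove that the strong norm has moments of all orders, uniformly in time. This extends the Laplace principle to unbounded functionals. The main tool is an $H^1$ bound whose exponent is almost linear, rather than quadratic, in the $L^2$ norm.

## 1. Setting and results

### 1.1 The equations

Let $D\subset\mathbb R^2$ be a smooth bounded domain and $\mathcal O=D\times(-1,0)$, with points $(x,z)$. We write $\nabla$ for the horizontal gradient and $\nabla_3,\Delta_3$ for the full gradient and Laplacian. A bar over a function denotes its vertical average.

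The unknown is $Y=(v,\theta)$, the horizontal velocity and the temperature. The vertical velocity is $w=w(v)=-\int_{-1}^z\nabla\cdot v$. As in [8], we impose $\partial_zY=0$ and $w=0$ at $z=-1,0$, and $v=0$, $\partial_n\theta=0$ on the lateral boundary $\Gamma_l$. Put
$$H=\Big\{(v,\theta)\in L^2(\mathcal O)^3:\ \bar v\in L^2_\sigma(D),\ \int_{\mathcal O}\theta=0\Big\},\qquad V=\{(v,\theta)\in H\cap H^1:\ v|_{\Gamma_l}=0\}.$$
Here $L^2_\sigma(D)$ is the orthogonal complement of the gradients. The zero-mean condition gives the coercivity used in [8]. We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_q$ for $L^q$ norms, and $\|y\|_V=\|\nabla_3y\|$.

Let $\Pi$ be the orthogonal projection onto $H$, let $A=-\Pi\Delta_3$ with the above boundary conditions, and set
$$B(Y,Y')=\Pi\big(v\cdot\nabla Y'+w(v)\partial_zY'\big),\qquad GY=\Pi\Big(fv^\perp-\int_{-1}^z\nabla\theta,\ 0\Big),$$
where $f$ is the Coriolis constant. We study
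$$dY+\big(AY+B(Y,Y)+GY\big)dt=F\,dt+\sqrt\varepsilon\,\psi(Y)\,dW,\qquad 0<\varepsilon\le1. \tag{1}$$
The process $W$ is a cylindrical Wiener process on $\ell^2$, and $F\in D(A)$. In [8], $F=0$.

Write $\mathcal L_2(E)$ for the Hilbert–Schmidt operators from $\ell^2$ to $E$. We always assume the hypothesis of [8], with $\psi$ independent of time.

**(H0)** The map $\psi$ is Lipschitz from $H$ to $\mathcal L_2(H)$ and from $V$ to $\mathcal L_2(V)$. It is continuous with linear growth from $V$ to $\mathcal L_2(D(A))$.

Let $\mathcal R[t,t']=C([t,t'];V)\cap L^2(t,t';D(A))$, with $\|Y\|_{\mathcal R}^2=\sup\|Y\|_V^2+\int\|AY\|^2$. By [6], for each $y\in V$ equation (1) has a pathwise unique global solution $Y_y^\varepsilon$ starting at $y$, with paths in every $\mathcal R[0,T]$.

A *path with control* $h\in L^2_t\ell^2$ is a solution, locally in $\mathcal R$, of
$$\phi'+A\phi+B(\phi,\phi)+G\phi=F+\psi(\phi)h. \tag{2}$$
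Its *cost* is $\frac12\int|h|^2dt$. A path is *ancient* if it is defined on a half-line $(-\infty,T]$ and is bounded in $H$. For $y\in V$ and $\phi\in\mathcal R[0,T]$, define the following quantities, with $\inf\emptyset=\infty$.

- $I_y(\phi)$ is the infimal cost of $\phi$ as a path on $[0,T]$ starting at $y$.
- The quasipotential $\mathcal V(y)$ is the infimal cost of an ancient path on $(-\infty,0]$ ending at $y$.
- $J(\phi)=\mathcal V(\phi(0))+I_{\phi(0)}(\phi)$ is the infimal cost of an ancient extension of $\phi$.

### 1.2 Previous results

*Large deviations.* Dong, Zhai and Zhang [8] proved the LDP for $Y^\varepsilon_y$ on $\mathcal R[0,T]$, for fixed $y$ and $T$. Slavík [20] corrected a technical point and treated gradient-dependent noise. Agresti and Theewis [1] treated transport noise on a periodic layer, and Shen, Li and Sun [19] treated jumps. These are finite-horizon results.

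LDPs for invariant measures are known for reaction–diffusion equations [21], the 2D Navier–Stokes equations [3, 17] and certain abstract classes of SPDEs [2, 16]. I know of none for the 3D primitive equations. These equations are not known to be well posed in $H$, and they are not coercive in $V$.

*Moments.* The estimates of Cao and Titi [5] are iterated exponentials. Glatt-Holtz, Kukavica, Vicol and Ziane [11] obtained invariant measures with logarithmic moments for the periodic velocity equation. The tail bound recorded in [1] for transport noise is $1/\log\log R$. Recently Kashiwabara [13] proved single-exponential deterministic $H^1$ bounds. For additive noise on the torus, Lin, Liu and Lu [15] used the Lyapunov function
$$\big(1+\alpha\|v\|_8^8+\|\partial_zv\|_4^4+\|\nabla_3v\|^2\big)^\eta e^{C\eta\|v\|^2},\qquad \eta\text{ small},$$
which controls moments of small order.

### 1.3 New results

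Call a family $(Y^\varepsilon)$ of solutions of (1) *admissible* in either of two cases: its initial data are points of $V$ forming a bounded subset of $H$, or each $Y^\varepsilon$ is stationary.

**Theorem 1 (large deviations).** Assume (H0) and let $T>0$.

**(a)** Each $I_y$ is a good rate function. Let $R,s,\delta>0$. As $\varepsilon\to0$, uniformly over $\|y\|_V\le R$ and $I_y(\phi)\le s$,
$$\mathbb P\big(\operatorname{dist}_{\mathcal R}(Y^\varepsilon_y,\{I_y\le s\})\ge\delta\big)\le e^{-(s-o(1))/\varepsilon},\qquad \mathbb P\big(\|Y_y^\varepsilon-\phi\|_{\mathcal R}<\delta\big)\ge e^{-(I_y(\phi)+o(1))/\varepsilon}.$$

**(b)** Invariant probability measures on $V$ exist for small $\varepsilon$, and $\mathcal V$ and $J$ are good rate functions. For every admissible family and every $t_\varepsilon\to\infty$, the processes $Y^\varepsilon(t_\varepsilon+\cdot)$ satisfy the large deviation upper bound on $\mathcal R[0,T]$ with rate function $J$.

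**(c)** There is $F_0>0$ such that, if $\|AF\|\le F_0$, these processes satisfy the full LDP with rate function $J$. Every family of invariant measures then satisfies the LDP on $V$ with rate function $\mathcal V$. This covers the equation of [8].

**(d)** Let $\|AF\|\le F_0$, and let $O\subset V$ be a bounded open set containing the noiseless forward orbit of $y$. The exit time $\sigma_\varepsilon$ of $Y^\varepsilon_y$ from $O$ satisfies
$$\inf_{V\setminus O}\mathcal V\le\liminf_{\varepsilon\to0}\varepsilon\log\mathbb E\sigma_\varepsilon\le\limsup_{\varepsilon\to0}\varepsilon\log\mathbb E\sigma_\varepsilon\le\inf_{V\setminus\operatorname{cl}O}\mathcal V .$$

Part (a) is a uniform version of the theorem of [8]. The main content is (b)–(d), which require neither boundedness nor nondegeneracy of the noise.

Under (H0), the growth condition
$$\|\psi(y)\|_{\mathcal L_2(H)}\le C(1+\|y\|)^\gamma \tag{3}$$
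holds with $\gamma=1$. Additive and bounded noises have $\gamma=0$.

**Theorem 2 (tails and moments).** Assume (H0), and (3) with $0\le\gamma<1$. Then invariant measures exist for every $\varepsilon\in(0,1]$. For every admissible family and $T>0$ there are $c,R_0>0$ such that
$$\mathbb P\big(\|Y^\varepsilon\|_{\mathcal R[t,t+T]}>R\big)\le\exp\Big(-\frac c\varepsilon\Big(\frac{\log R}{\log\log R}\Big)^{2-2\gamma}\Big) \tag{4}$$
for all $\varepsilon\in(0,1]$, $R\ge R_0$ and $t\ge1$. All $t\ge0$ are allowed for stationary solutions and for initial data bounded in $V$. Consequently:

**(i)** If $\gamma<1/2$, then $\sup_{\varepsilon,t}\mathbb E\|Y^\varepsilon\|^p_{\mathcal R[t,t+T]}<\infty$ for every $p\in(0,\infty)$, over the same range of $t$. Every invariant measure $\mu$ satisfies $\int(1+\|y\|_V^p)(1+\|Ay\|^2)\,d\mu<\infty$.

**(ii)** If $g$ is continuous on $\mathcal R[0,T]$ and $|g|\le C\log^q(2+\|\cdot\|_{\mathcal R})$ for some $q<2-2\gamma$, then
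$$\varepsilon\log\mathbb E\,e^{g(Y^\varepsilon_y)/\varepsilon}\longrightarrow\sup(g-I_y).$$
The same holds for $Y^\varepsilon(t_\varepsilon+\cdot)$ and $J$ in the setting of Theorem 1(c).

Neither $F$ nor $\psi$ needs to be small in (4) or (i).

Both theorems rest on a deterministic estimate. Let $\mathcal Z=C([0,T];D(A))\cap L^2(0,T;D(A^{3/2}))$.

**Theorem 3.** Let $0<T\le T_0$, $Y\in\mathcal R[0,T]$ and $Z\in\mathcal Z$. Suppose that $X=Y-Z$ solves
$$X'+AX+B(Y,Y)+GY=0. \tag{5}$$
Let $2\le K\le N$ satisfy $\sup_t\|X\|\le K$ and $\|Y\|_{L^2(0,T;V)}+\|Z\|_{\mathcal Z}\le N$. Then, with $C=C(D,f,T_0)$,
$$\|Y\|_{\mathcal R[1,T]}\le N^{CK}\quad\text{if }T>1,\qquad\quad \|Y\|_{\mathcal R[0,T]}\le e^{C\|X(0)\|_V^4}N^{CK}\quad\text{if }\|X(0)\|_V\le N .$$

For the unforced deterministic equation this gives $\|Y(1)\|_V\le e^{C\rho\log\rho}$, where $\rho=2+\|Y(0)\|$. Gronwall's lemma applied to the usual critical estimates produces an exponent of order $\rho^2$. With Gaussian tails for $\rho$, a quadratic exponent yields only finitely many moments.

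We avoid that use of Gronwall's lemma by estimating the velocity in $L^{2+\delta}$ with $\delta\sim1/K$. At this exponent, viscosity absorbs the pressure.

Transport noise is not covered here, and no long-time lower bound is claimed for large $F$.

## 2. Preliminaries

The operator $A$ acts as the 2D Stokes operator on $\bar v$, and as $-\Delta_3$ on $v-\bar v$ and on $\theta$. Even reflection in $z$ and elliptic regularity give $D(A^{k/2})\subset H^k$ for $k\le3$.

The field $b=(v,w)$ is divergence free and tangent to $\partial\mathcal O$. It satisfies $\|b\|_{L^\infty_z}\le C\|(v,\nabla_3v)\|_{L^2_z}$. The 2D Ladyzhenskaya inequality gives $\|g\|_{L^4_xL^2_z}^2\le C\|g\|\|g\|_{H^1}$. Hence
$$\|b\,g\|^2\le C\|Y\|_V\|AY\|\,\|g\|\,\|g\|_{H^1}. \tag{6}$$
Let $\xi=y-y'$ and $\chi=1+\|y\|_V^2\|Ay\|^2+\|y'\|_V^2\|Ay'\|^2$. By (6) and Young's inequality,
$$2\big|\big(B(y,y)-B(y',y')+G\xi,\ A\xi\big)\big|\le\|A\xi\|^2+C\chi\|\xi\|_V^2. \tag{7}$$

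Put $\langle y,y'\rangle_*=(v,v')+\kappa(\theta,\theta')$. Since $|\langle Gy,y\rangle_*|\le C\|\nabla_3\theta\|\|\nabla_3v\|$, we can fix $\kappa\ge1$ so large that
$$\langle Ay+Gy,y\rangle_*\ge\tfrac12\|y\|_V^2. \tag{8}$$
We also have
$$\langle B(y,\xi),\xi\rangle_*=0,\qquad|\langle B(\xi,y),\xi\rangle_*|\le C\|\xi\|_V^{3/2}\|\xi\|^{1/2}\|y\|_V^{1/2}\|Ay\|^{1/2}. \tag{9}$$

We use two classical results on $D$, valid for $1<q<\infty$.

- The orthogonal projection $\mathsf Q$ of $L^2(D)^2$ onto the gradients is bounded in $L^q$ [9].
- The solution of the no-slip Stokes system $\partial_tu-\Delta u+\nabla p=g$, $\nabla\cdot u=0$, $u(0)=0$ satisfies $\|\nabla p\|_{L^q_{t,x}}\le C\|g\|_{L^q_{t,x}}$ [10].

By interpolation, both constants are uniform for $q$ in compact subsets of $(1,\infty)$.

The next lemma adapts the Schwarz-lemma argument of Iwaniec and Sbordone [12] to the hydrostatic constraint. What matters is the factor $\delta$.

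**Lemma 4.** Let $0<\delta\le\frac12$ and $r=4+\delta$. Let $p\in H^1(D)$, and let $u\in L^\infty(\mathcal O)^2$ satisfy $\bar u\in L^2_\sigma(D)$. Put $m(x)=\|u(x,\cdot)\|_{L^2_z}$. Then
$$\Big|\int_{\mathcal O}\nabla p\cdot|u|^\delta u\Big|\le C(D)\,\delta\,\|\nabla p\|_{r/3}\,\|m\|_r^{1+\delta}.$$

*Proof.* Normalize $\|\nabla p\|_{r/3}=\|m\|_r=1$. For complex $\zeta$ set
$$\Phi(\zeta)=\int_D\mathsf Q\Big(\int_{-1}^0|u|^\zeta u\,dz\Big)\cdot|\nabla p|^{(\delta-\zeta)/3}\nabla p\,dx .$$
Near the disc $|\zeta|\le\frac12$, the two factors are holomorphic with values in $L^5$ and $L^{5/4}$ respectively. So $\Phi$ is holomorphic there.

Let $\sigma=\operatorname{Re}\zeta$. By Jensen's inequality, the vertical integral is bounded by $m^{1+\sigma}$, which has norm one in $L^{r/(1+\sigma)}$. The second factor has modulus $|\nabla p|^{(r-1-\sigma)/3}$, which has norm one in the dual space. Since $r/(1+\sigma)\in[8/3,9]$, we get $|\Phi|\le C(D)$ on the disc.

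Finally, $\Phi(0)=0$ because $\mathsf Q\bar u=0$, and $\Phi(\delta)$ is the integral in the statement. The Schwarz lemma concludes the proof. ∎

## 3. Proof of Theorem 3

The use of Stokes maximal regularity for the pressure follows [14, 6]. Estimates of $\partial_zv$ in $L^q$, $q>2$, appear in [11, 15].

Assume $\|X(0)\|_V\le N$. We prove the second bound of the theorem, together with $\|Y\|_{\mathcal R[1/2,T]}\le N^{CK}$ when $T>\frac12$. The first bound then follows in general by restarting at a time in $(0,\frac12)$ where $\|X\|_V\le CN$.

The letter $P$ denotes a quantity $N^{CK}$, where $C$ may change from line to line. Let $Q=(0,T)\times D$, $Q_3=(0,T)\times\mathcal O$ and $X=(u,\vartheta)$.

### Step 0. Forcing and pressure

Equation (5) reads
$$\partial_tX+b\cdot\nabla_3X-\Delta_3X+(\nabla p,0)=g:=-b\cdot\nabla_3Z-\Big(fv^\perp-\int_{-1}^z\nabla\theta,\,0\Big), \tag{10}$$
with $p$ independent of $z$. By (6), every term lies in $L^2(Q_3)$.

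Sobolev interpolation gives
$$\|Z\|_{L^\infty(Q_3)}+\|\nabla_3Z\|_{L^{10}(Q_3)}+\|\nabla_3^2Z\|_{L^{10/3}(Q_3)}+\|\nabla_3^3Z\|_{L^2(Q_3)}\le CN. \tag{11}$$
Since $\|b\|_{L^2(Q;L^\infty_z)}\le CN$, it follows that
$$\|g\|_{L^{5/3}(Q;L^4_z)}\le CN^2. \tag{12}$$

Averaging the velocity equation in $z$ gives a Stokes system for $(\bar u,p)$. Its transport term is
$$\overline{b\cdot\nabla_3u}=\overline{v\cdot\nabla u+(\nabla\cdot v)u}.$$
By (11), replacing $v$ by $u$ on the right changes this term by at most $CN^2$ in $L^{5/3}(Q)$. The initial datum contributes at most $CN$ to $\|\nabla p\|_{L^2(Q)}$. Maximal regularity therefore gives
$$\|\nabla p\|_{L^q(Q)}\le C\big\|\overline{|u||\nabla u|}\big\|_{L^q(Q)}+CN^2,\qquad\tfrac43\le q\le\tfrac53 . \tag{13}$$

### Step 1. The $L^{2+\delta}$ estimate

Take $\delta,r,m$ as in Lemma 4, and set
$$\mathsf d=\big\||u|^{\delta/2}\nabla u\big\|_{L^2_z},\qquad\mathcal D=\int_Q\mathsf d^2,\qquad S=\int_Qm^r.$$
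Both integrals are finite because $X\in\mathcal R$. The Cauchy–Schwarz and Jensen inequalities give
$$\overline{|u||\nabla u|}\le m^{1-\delta/2}\mathsf d. \tag{14}$$
In particular, $|\nabla m^2|\le2m^{1-\delta/2}\mathsf d$, and so $|\nabla m^{r/2}|\le\frac r2m\,\mathsf d$. The embedding $W^{1,1}_0(D)\subset L^2(D)$ yields
$$S\le C\int_0^T\Big(\int_Dm\,\mathsf d\Big)^2dt\le CK^2\mathcal D. \tag{15}$$
Since $3/r=(1-\delta/2)/r+1/2$, estimates (13) and (14) give
$$\|\nabla p\|_{L^{r/3}(Q)}\le CS^{(1-\delta/2)/r}\mathcal D^{1/2}+CN^2.$$

Test the velocity equation with $|u|^\delta u$. The transport term vanishes, and the viscous term is at least $\mathcal D$. Bound the pressure term by Lemma 4 and Hölder's inequality in time. Bound the forcing term by (12), using $\||u|^{1+\delta}\|_{L^{4/3}_z}\le m^{1+\delta}$.

Since $(1-\delta/2)+(1+\delta)=r/2$, we obtain, using (15),
$$\mathcal D\le CN^3+C\delta S^{1/2}\mathcal D^{1/2}+CN^2S^{(1+\delta)/r}\le C_1\delta K\,\mathcal D+CN^3(1+\mathcal D^{1/2}).$$
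The constants, including $C_1\ge1$, are independent of $\delta$. Now fix $\delta=1/(2C_1K)$. Then
$$\mathcal D\le CN^6. \tag{16}$$

### Step 2. The $L^4$ estimate

Put $m_4=\|X\|_{L^4_z}\ge m$, and define $\mathcal E\ge1$ by
$$\mathcal E^4=1+\sup_t\|X\|_4^4+\int_{Q_3}|X|^2|\nabla_3X|^2<\infty.$$
Applying $W^{1,1}(D)\subset L^2(D)$ to $m_4^4$ gives $\|m_4\|_{L^8(Q)}\le C\mathcal E$. By (13), (14) and (16),
$$\|\nabla p\|_{L^{8/5}(Q)}\le C\|m^{1-\delta/2}\|_{L^8(Q)}\mathcal D^{1/2}+CN^2\le CN^3\mathcal E^{1-\delta/2}.$$
Testing (10) with $|X|^2X$ gives
$$\mathcal E^4\le CN^4+C\big(\|\nabla p\|_{L^{8/5}(Q)}+N^2\big)\|m_4\|^3_{L^8(Q)}\le CN^4\mathcal E^{4-\delta/2}.$$
Thus $\mathcal E\le(CN^4)^{2/\delta}\le P$. With $\mathsf v=\int_{-1}^zv$, we conclude that
$$\sup_t\|Y\|_4+\|\mathsf v\|_{L^8(Q_3)}\le P. \tag{17}$$

It remains to reach $H^1$ with only polynomial losses in $P$.

### Step 3. An inequality for the vertical derivative

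Let $\mathcal W$ consist of the $\varphi\in H^1(\mathcal O)^3$ that vanish at $z=-1,0$ and whose velocity components vanish on $\Gamma_l$. Then $U=\partial_zX$ belongs to $L^2(0,T;\mathcal W)$, and $\partial_tU\in L^2(0,T;\mathcal W')$.

Multiply (10) by $-\partial_z\varphi$, where $\varphi\in\mathcal W$. The pressure drops out. The Coriolis and buoyancy terms are bounded by $C\int|Y||\nabla_3\varphi|$, after integration by parts. For the nonlinearity, use
$$\partial_z(b\cdot\nabla_3Y)=b\cdot\nabla_3U+v_z\cdot\nabla Y-(\nabla\cdot v)Y_z+v\cdot\nabla Z_z-(\nabla\cdot\mathsf v)Z_{zz}.$$
In the second, third and fifth terms, integrate by parts horizontally to remove the derivative from $Y$, $v$ and $\mathsf v$ respectively. There are no boundary terms, since $v_z$, $v$ and $\mathsf v$ vanish on $\Gamma_l$. We obtain
$$\langle\partial_tU,\varphi\rangle+\int\nabla_3U:\nabla_3\varphi+\int(b\cdot\nabla_3U)\cdot\varphi\le C\int\Big[(|Y||U|+\rho_1)|\nabla_3\varphi|+(|Y||\nabla U|+\rho_0)|\varphi|\Big], \tag{18}$$
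where
$$\rho_1=|Y|(1+|Z_z|)+|\mathsf v||Z_{zz}|,\qquad\rho_0=|Y||\nabla Z_z|+|\mathsf v||\nabla Z_{zz}|.$$
By (11) and (17),
$$\|\rho_1\|_{L^{40/17}(Q_3)}+\|\rho_0\|_{L^{8/5}(Q_3)}\le P. \tag{19}$$

For $n\ge1$ put
$$\langle U\rangle=(1+|U|^2)^{1/2},\qquad a=\min(\langle U\rangle,n)^{1/3},\qquad\omega=a\langle U\rangle.$$
Choose $\varphi=a^2U\in\mathcal W$. Direct differentiation gives
$$\nabla_3U:\nabla_3\varphi\ge a^2|\nabla_3U|^2,\qquad|\nabla_3\varphi|\le2a^2|\nabla_3U|,\qquad|\nabla_3\omega|\le2a|\nabla_3U|.$$

Regard $a$ as a function of $|U|$, and let $\Psi(U)=1+\int_0^{|U|}a(s)^2s\,ds$. Then $\varphi=\Psi'(U)$, and $\Psi(U)$ is comparable to $\omega^2$ uniformly in $n$. Since $\Psi'$ is Lipschitz, mollification in time shows that $\langle\partial_tU,\varphi\rangle=\frac d{dt}\int\Psi(U)$. The transport term in (18) equals $\int b\cdot\nabla_3\Psi(U)=0$. Young's inequality now gives
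$$\frac d{dt}\int\Psi(U)+\frac12\int a^2|\nabla_3U|^2\le C\int\big(|Y|^2\omega^2+\rho_1^2a^2+\rho_0a\omega\big).$$

On a subinterval $[t',t'']$, set
$$\mathcal F=\sup_t\|\omega\|^2+\iint a^2|\nabla_3U|^2<\infty.$$
Then $\|\omega\|^2_{L^2_tH^1}+\|\omega\|^2_{L^{10/3}_{t,x,z}}\le C\mathcal F$. Using (17) and $\|\omega\|_4^2\le C\|\omega\|^{1/2}\|\omega\|_{H^1}^{3/2}$, we find, uniformly in $n$,
$$\mathcal F\le C\|\omega(t')\|^2+P\|\omega\|_{L^2_{t,x,z}}^{1/2}\mathcal F^{3/4}+C\iint\big(\rho_1^2a^2+\rho_0a\omega\big). \tag{20}$$

### Step 4. A short initial interval

Take $n=1$, so that $a=1$, and work on $[0,t_0]$. By (19), (20) and Hölder's inequality,
$$\mathcal F\le C(1+\|X(0)\|_V^2)+P\big(t_0^{1/4}\mathcal F+t_0^{3/20}+t_0^{3/40}\mathcal F^{1/2}\big). \tag{21}$$

The Gagliardo–Nirenberg inequalities in $\mathcal O$ and on horizontal slices give
$$\|\nabla Y\|_4+\|w\|_8\le C\|Y\|_V^{1/4}\|AY\|^{3/4}. \tag{22}$$
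Test (5) with $AX$. Estimate $v\cdot\nabla Y$ and $wZ_z$ by (17), (22) and $\|Z_z\|_{8/3}\le CN$. Estimate $wU$ by (6). This yields
$$\frac d{dt}\|X\|_V^2+\frac12\|AX\|^2\le\big(P+C\|U\|^2\|U\|_{H^1}^2\big)\big(\|X\|_V^2+N^2\big). \tag{23}$$

Choose $t_0=\min(T,N^{-C'K})\le\frac12$, with $C'$ so large that $Pt_0^{3/40}\le\frac14$ for the quantities $P$ in (21) and (23). Then $\mathcal F\le C(1+\|X(0)\|_V^2)$, and Gronwall's lemma gives
$$\|Y\|_{\mathcal R[0,t_0]}\le CNe^{C\|X(0)\|_V^4}. \tag{24}$$
If $t_0=T$, the proof is complete. Otherwise, the bounds on $\mathcal F$ and on $\|X\|_{L^2_tV}$ provide $t_1\in(0,t_0)$ with
$$\|U(t_1)\|_{H^1}^2+\|X(t_1)\|_V^2\le CN^2/t_0\le P.$$

### Step 5. The interval $[t_1,T]$

Let $n$ be arbitrary. We have $a\le\omega^{1/4}$ and $\omega\le\langle U\rangle^{4/3}$. Hence $\|\omega(t_1)\|\le P$ and $\iint\omega^{3/2}\le CN^2$. In space-time norms,
$$\|\omega\|_2\le\|\omega\|_{3/2}^{6/11}\|\omega\|_{10/3}^{5/11}\le P\mathcal F^{5/22}.$$
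By (19) and Hölder's inequality,
$$\iint\rho_1^2\omega^{1/2}\le P\mathcal F^{1/4},\qquad\iint\rho_0\omega^{5/4}\le P\mathcal F^{5/8}.$$
So (20) gives $\mathcal F\le P(1+\mathcal F^{19/22})$, and therefore $\mathcal F\le P$. Letting $n\to\infty$, we obtain $\sup_{[t_1,T]}\|Y_z\|_{8/3}\le P$.

Together with (17) and (22), this shows that $\|B(Y,Y)\|\le P\|Y\|_V^{1/4}\|AY\|^{3/4}$ on $[t_1,T]$. Since $\|Y\|_{L^2_tV}\le N$, the linear energy estimate for (5) gives
$$\|Y\|_{\mathcal R[t_1,T]}\le P\big(1+\|Y\|_{\mathcal R[t_1,T]}^{3/4}\big).$$
Thus $\|Y\|_{\mathcal R[t_1,T]}\le P$. With (24), this proves Theorem 3. ∎

## 4. Tail estimates

**Proposition 5.** Assume (H0), and (3) with $\gamma\in[0,1]$. Let $\varepsilon_0=1$ if $\gamma<1$, and let $\varepsilon_0>0$ be sufficiently small if $\gamma=1$. For every admissible family and $T>0$, there are $c,\lambda_0>0$ and finite numbers $R(\lambda)$ such that
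$$\mathbb P\big(\|Y^\varepsilon\|_{\mathcal R[t,t+T]}>R(\lambda)\big)\le e^{-c\lambda/\varepsilon}\qquad(\varepsilon\le\varepsilon_0,\ \lambda\ge\lambda_0,\ t\ge1).$$
The estimate is uniform over initial data in bounded subsets of $H$. For data bounded in $V$, it holds for all $t\ge0$. If $\gamma<1$, one can take $\log R(\lambda)=C\lambda^{1/(2-2\gamma)}\log\lambda$.

*Proof.* **Energy.** Put
$$E=1+\|Y\|_*^2,\qquad\Lambda=\int_1^E\tau^{-\gamma}d\tau,\qquad\Gamma=(1+\|Y\|_V^2)E^{-\gamma}\ge cE^{1-\gamma}\ge c.$$
Itô's formula, (8), (9) and concavity give
$$d\Lambda+\tfrac12\Gamma\,dt\le C(E^{-\gamma}+\varepsilon)dt+dM,\qquad d\langle M\rangle\le C\varepsilon\Gamma\,dt,$$
where $M$ is a continuous local martingale. For $\varepsilon\le\varepsilon_0$ and large $E$, we have $C(E^{-\gamma}+\varepsilon)\le\Gamma/4$. Hence
$$d\Lambda+\tfrac14\Gamma\,dt\le C\mathbf 1_{\{\Lambda\le C\}}dt+dM. \tag{25}$$

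For a small fixed $\eta>0$, the drift of $\Theta=e^{\eta\Lambda/\varepsilon}$ is therefore at most $(c/\varepsilon)(e^{C/\varepsilon}-\Theta)$. By localization,
$$\mathbb E\,\Theta(Y^\varepsilon_y(t))\le e^{-ct/\varepsilon}\Theta(y)+e^{C/\varepsilon}.$$
If $\mu$ is invariant, Jensen's inequality gives
$$\int(\Theta\wedge n)\,d\mu\le\int\big[(e^{-ct/\varepsilon}\Theta+e^{C/\varepsilon})\wedge n\big]d\mu.$$
Let $t\to\infty$ and then $n\to\infty$. We conclude that every admissible family satisfies $\sup_t\mathbb E\,\Theta(Y^\varepsilon(t))\le e^{C/\varepsilon}$.

Work on $[t-1,t+T]$. Apply Markov's inequality at time $t-1$ and the exponential martingale inequality in (25). For $\lambda\ge\lambda_0$, outside an event of probability $2e^{-c\lambda/\varepsilon}$, we get $\sup\Lambda+\int\Gamma\le C\lambda$. This implies
$$\sup E\le k^2,\qquad\int(1+\|Y\|_V^2)\le C\lambda k^{2\gamma}, \tag{26}$$
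where $k=C\lambda^{1/(2-2\gamma)}$ if $\gamma<1$, and $k=e^{C\lambda}$ if $\gamma=1$.

**Stochastic convolution.** Let $dZ_0+AZ_0\,dt=\sqrt\varepsilon\psi(Y)dW$ with $Z_0(t-1)=0$. For $j=0,1$ put
$$\Xi_j=\|A^jZ_0\|^2+2\int_{t-1}^{\cdot}\|A^{j+1/2}Z_0\|^2.$$
Given $\varsigma>0$, stop when $\varepsilon\int\|A^j\psi(Y)\|^2_{\mathcal L_2(H)}$ reaches $\varsigma^2$. Until then, Itô's formula bounds $(\varsigma^2+\Xi_j)^{1/2}$ by $2\varsigma$ plus a martingale with quadratic variation at most $\varsigma^2$. So, until that time,
$$\Xi_j^{1/2}\le\big(2+\sqrt{\lambda/\varepsilon}\big)\varsigma,$$
except on an event of probability $e^{-\lambda/(2\varepsilon)}$.

Take $\varsigma^2=C\varepsilon k^{2\gamma}$ for $j=0$, and $\varsigma^2=C\varepsilon\lambda k^{2\gamma}$ for $j=1$. By (3) and (H0), no stopping occurs on the event (26).

**Conclusion.** Let $Z=Z_0+\int_{t-1}^{\cdot}e^{-(\cdot-\tau)A}F\,d\tau$. Then $X=Y-Z$ solves (5). Outside an event of probability $4e^{-c\lambda/\varepsilon}$, Theorem 3 applies with
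$$K=C(k+\sqrt\lambda\,k^\gamma),\qquad N=C\lambda k.$$
If $\gamma<1$, then $K\le Ck$ and $\log N\le C\log\lambda$. The first bound of Theorem 3 proves the claim for $t\ge1$, after adjusting $c$ and $\lambda_0$. For data bounded in $V$, use the second bound on $[0,T+1]$. ∎

## 5. Controlled equations

### 5.1 Bounds and compactness

By (6) and (H0), equation (2) is locally uniquely solvable, by contraction in a small ball of $\mathcal R$ around $e^{-tA}y$. The solution continues as long as its $\mathcal R$ norm stays bounded.

For a path of cost at most $s$, (8) and (9) give
$$E'+c(E+\|\phi\|_V^2)\le C+C|h|^2E,\qquad E=1+\|\phi\|_*^2.$$
Hence $E(t)\le C_s(1+e^{-c(t-t')}E(t'))$ for $t\ge t'$, and $\int_t^{t+1}\|\phi\|_V^2$ obeys a bound of the same form.

On a bounded interval, the solution of $Z'+AZ=F+\psi(\phi)h$ starting at zero satisfies
$$\|Z\|_{\mathcal Z}\le C\int\big(\|AF\|+(1+\|\phi\|_V)|h|\big)dt.$$
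So Theorem 3 applies, and paths are global. Moreover:

**(B)** A path of cost at most $s$ has $\mathcal R$ norm at most $C(s,R)$ on every unit interval if its initial point has $V$ norm at most $R$. For an ancient path the bound is $C(s)$. These bounds are uniform over bounded sets of forces in $D(A)$.

**Lemma 6.** Let $\phi_n$ be paths on $[-\tau_n,T]$, where $\tau_n\to\infty$. Suppose that $\|\phi_n(-\tau_n)\|_V\le R$ and that their controls $h_n$ have cost at most $s$. Then, along a subsequence, $h_n\rightharpoonup h$ and $\phi_n\to\phi$ in every $\mathcal R[-j,T]$, where $\phi$ is an ancient path with control $h$.

The analogous statement holds for paths on $[0,T]$ with a common initial point.

*Proof.* Extend the controls by zero and extract a weak limit. By (B) and (6), $\phi_n$ is locally bounded in $\mathcal R$, and $\phi_n'$ is locally bounded in $L^2_tH$. By the Aubin–Lions lemma, a subsequence converges in $L^2_{\rm loc}V$, and in $V$ at almost every time.

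For $\xi=\phi_n-\phi_{n'}$, estimate (7) gives
$$\frac d{dt}\|\xi\|_V^2+\|A\xi\|^2\le C\chi\|\xi\|_V^2+C(|h_n|+|h_{n'}|)\|\xi\|_V .$$
Here $\chi$ is bounded in $L^1_{\rm loc}$, and the last term tends to zero in $L^1_{\rm loc}$. Apply Gronwall's lemma from a time of convergence before $-j$, or from time $0$ in the second case. This shows that the subsequence is Cauchy in $\mathcal R$. We pass to the limit in (2) using (6) and $\psi(\phi_n)h_n\rightharpoonup\psi(\phi)h$. ∎

By (B), the lemma also applies to ancient paths of bounded cost. Therefore finite infima in the definitions of $I_y$ and $J$ are attained, and both functions have compact level sets. The same holds for $\mathcal V(y)=\inf\{J(\phi):\phi(0)=y\}$.

### 5.2 Stability and invariant measures

Let $h$ be predictable, with cost at most $s$ on $[0,T]$ almost surely. Let $Y^{\varepsilon,h}_y$ be the solution map of (1) evaluated at $W+\varepsilon^{-1/2}\int h$. By Girsanov's theorem, it solves (1) with the additional drift $\psi(Y)h$. Let $Y_y^{0,h}$ solve (2).

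**Lemma 7.** Let $Y=Y_y^{\varepsilon,h}$ and $Y'=Y_{y'}^{\varepsilon',h}$, with $\varepsilon,\varepsilon'\in[0,1]$. For $0<\delta\le1$,
$$\mathbb P\big(\|Y-Y'\|_{\mathcal R}\ge2\delta,\ \|Y'\|_{\mathcal R}<R\big)\le C(R,s,T)\,\delta^{-2}\big(\|y-y'\|_V^2+(\sqrt\varepsilon-\sqrt{\varepsilon'})^2\big).$$

*Proof.* Let $\xi=Y-Y'$ and $\Xi(t)=\|\xi(t)\|_V^2+\int_0^t\|A\xi\|^2$. By Itô's formula and (7),
$$d\Xi\le C(\chi+|h|^2)\Xi\,dt+C(\sqrt\varepsilon-\sqrt{\varepsilon'})^2(1+\|Y'\|_V^2)dt+dM$$
for a local martingale $M$.

Let $\tau$ be the first time that $\Xi\ge\delta^2$ or $\|Y'\|_{\mathcal R[0,t]}\ge R$, capped at $T$. Then $\int_0^\tau(\chi+|h|^2)\le C(R,s,T)$. Multiply by $\exp(-C\int_0^t(\chi+|h|^2))$ and take expectations. This bounds $\mathbb E\,\Xi(\tau)$ by $C(\|y-y'\|_V^2+(\sqrt\varepsilon-\sqrt{\varepsilon'})^2)$. On the event in the statement, $\Xi(\tau)\ge\delta^2$, so Markov's inequality applies. ∎

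Taking $\varepsilon'=0$ and $y'=y$, and using (B), we obtain
$$\|Y_y^{\varepsilon,h}-Y_y^{0,h}\|_{\mathcal R}\to0\quad\text{in probability as }\varepsilon\to0, \tag{27}$$
uniformly over $\|y\|_V\le R$ and controls of cost at most $s$.

Taking $h=0$ and $\varepsilon'=\varepsilon$ shows that the Markov semigroup of (1) is Feller on $V$. Furthermore,
$$\int_t^{t+1}\mathbb P\big(\|AY^\varepsilon_0(\tau)\|>R^2\big)d\tau\le\mathbb P\big(\|Y_0^\varepsilon\|_{\mathcal R[t,t+1]}>R\big)+R^{-2}.$$
By Proposition 5 and the compactness of $D(A)\subset V$, the time-averaged laws are tight. The Krylov–Bogoliubov theorem gives an invariant measure for every $\varepsilon\le\varepsilon_0$.

## 6. Proof of Theorem 1

Part (a) follows the weak convergence method [4] in its uniform form [18]. The passage to long times follows the Freidlin–Wentzell scheme of [21, 3, 17]. Its essential input here is Proposition 5 with $\gamma=1$.

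**(a)** Goodness was proved in Section 5.1. For bounded Borel $g$, the Budhiraja–Dupuis formula [4] states that
$$-\varepsilon\log\mathbb E\,e^{-g(Y^\varepsilon_y)/\varepsilon}=\inf_h\mathbb E\Big[\frac12\int_0^T|h|^2+g(Y_y^{\varepsilon,h})\Big], \tag{28}$$
where the infimum is over predictable square-integrable controls.

For the lower bound, take $g=(s+1)\min(1,\|\cdot-\phi\|_{\mathcal R}/\delta)$. Using an optimal control for $\phi$ and (27), we see that (28) is at most $I_y(\phi)+o(1)$. The claim follows because
$$\mathbb E\,e^{-g(Y^\varepsilon_y)/\varepsilon}\le\mathbb P(\|Y_y^\varepsilon-\phi\|_{\mathcal R}<\delta)+e^{-(s+1)/\varepsilon}.$$

For the upper bound, take $g=s\big(1-\operatorname{dist}(\cdot,\{I_y\le s\})/\delta\big)_+$. Given $h$, let $h'$ be $h$ switched off when its cost reaches $s$. Where the cost of $h$ is less than $s$, we have $Y_y^{\varepsilon,h}=Y_y^{\varepsilon,h'}$. Also, $g(Y_y^{0,h'})=s$ always. So the bracket in (28) is everywhere at least
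$$s-s\min\big(1,\|Y_y^{\varepsilon,h'}-Y_y^{0,h'}\|_{\mathcal R}/\delta\big).$$
By (27), the quantity (28) is at least $s-o(1)$. Since $g$ vanishes on the event to be estimated, the upper bound follows.

**(b)** Existence of invariant measures and goodness were proved in Section 5. Fix $s,\delta>0$. By Proposition 5, there is $R$ such that
$$\mathbb P(\|Y^\varepsilon(t)\|_V>R)\le e^{-s/\varepsilon}\qquad(t\ge1,\ \varepsilon\le\varepsilon_0). \tag{29}$$

There is $\tau>0$ with the following property: every path on $[-\tau,T]$ of cost at most $s$, starting in the $V$-ball of radius $R$, is within $\delta$ of $\{J\le s\}$ on $[0,T]$. Otherwise, a sequence of counterexamples with $\tau_n\to\infty$ would contradict Lemma 6.

Apply the Markov property at time $t-\tau$, estimate (29), and part (a) on an interval of length $\tau+T$. We obtain
$$\sup_{t\ge\tau+1}\mathbb P\big(\operatorname{dist}_{\mathcal R}(Y^\varepsilon(t+\cdot),\{J\le s\})\ge2\delta\big)\le e^{-(s-o(1))/\varepsilon}. \tag{30}$$
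A closed set on which $J>s$ has positive distance from the compact set $\{J\le s\}$. So (30) gives the upper bound.

**(c)** We first show that, for small $F_0\le1$, *an ancient path is determined by its control.*

Suppose first that $\phi$ is ancient with zero control. By (8) and (9),
$$\frac d{dt}\|\phi\|_*^2+\frac12\|\phi\|_V^2\le CF_0^2.$$
Hence $\int_{t-1}^t\|\phi\|_V^2\le CF_0^2$ for all $t$. Use (7) with $y'=0$, the bound (B), and Gronwall's lemma from a time in $(t-1,t)$ where $\|\phi\|_V\le CF_0$. This gives $\|\phi\|_{\mathcal R[t,t+1]}\le C_2F_0$, with $C_2$ independent of $F_0$.

Now let $\phi$ be ancient with any control $h$. If $t_n\to-\infty$, the costs of $\phi(t_n+\cdot)$ on $(-\infty,1]$ tend to zero. Lemma 6 therefore yields
$$\limsup_{t\to-\infty}\|\phi\|_{\mathcal R[t,t+1]}\le C_2F_0.$$
Let $\phi+\xi$ be another ancient path with control $h$. By (8), (9) and (H0),
$$\frac d{dt}\|\xi\|_*^2\le\big(-c+C\|\phi\|_V^2\|A\phi\|^2+C|h|^2\big)\|\xi\|_*^2 .$$
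Choose $F_0$ so that $C(C_2F_0)^4<c$. The integral of the bracket over $[t',t]$ then tends to $-\infty$ as $t'\to-\infty$. Since $\xi$ is bounded in $H$, it vanishes. This proves the claim.

Let $J(\phi)<\infty$, and let $h$ be the control of an optimal ancient extension of $\phi$. Take $R$ from (29) with $s=1$. Consider the paths on $[-\tau,T]$ with control $h$ that start in the $V$-ball of radius $R$. By Lemma 6 and the claim, they converge to $\phi$ in $\mathcal R[0,T]$ as $\tau\to\infty$, uniformly in the starting point.

Fix $\tau$ so that all these paths are within $\delta$ of $\phi$. Their costs are at most $J(\phi)$. The Markov property, (29) and part (a) give
$$\inf_{t\ge\tau+1}\mathbb P\big(\|Y^\varepsilon(t+\cdot)-\phi\|_{\mathcal R}<2\delta\big)\ge e^{-(J(\phi)+o(1))/\varepsilon}, \tag{31}$$
uniformly over initial data in bounded subsets of $H$ and over stationary solutions. This is the lower bound.

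The LDP for invariant measures follows by applying the contraction principle to stationary solutions and the map $\phi\mapsto\phi(0)$.

**(d)** Take $T=1$. By (27), $\mathbb P(\sigma_\varepsilon\le t)\to0$ for each fixed $t$. This proves the lower bound when $\inf_{V\setminus O}\mathcal V=0$.

Otherwise, let $0<s<\inf_{V\setminus O}\mathcal V$. Paths in $\{J\le s\}$ take their values in the compact set $\{\mathcal V\le s\}\subset O$. Summing (30) over unit intervals, with $\delta$ small, gives
$$\mathbb P(\sigma_\varepsilon\le t)\le o(1)+(t+1)e^{-(s-o(1))/\varepsilon},$$
uniformly in $t$. Taking $t=e^{s'/\varepsilon}$ with $0<s'<s$ proves the lower bound.

For the upper bound, take $y_1\notin\operatorname{cl}O$ with $\mathcal V(y_1)<\infty$, and apply (31) to the uncontrolled path starting at $y_1$. From every point of $O$, the probability of exit by time $\tau+1$ is at least $e^{-(\mathcal V(y_1)+o(1))/\varepsilon}$. By the Markov property,
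$$\mathbb E\sigma_\varepsilon\le(\tau+1)e^{(\mathcal V(y_1)+o(1))/\varepsilon}.\qquad∎$$

## 7. Proof of Theorem 2

Invariant measures exist for every $\varepsilon\in(0,1]$ by Section 5.2. To obtain (4), apply Proposition 5 with
$$\lambda=c'(\log R/\log\log R)^{2-2\gamma},$$
where $c'$ is so small that $R(\lambda)\le R$ for large $R$.

Let $0<q<2-2\gamma$ and $p>0$. Sum (4) over the shells $e^j<\|Y^\varepsilon\|_{\mathcal R}\le e^{j+1}$. Since $j^q=o\big((j/\log j)^{2-2\gamma}\big)$, we get
$$\mathbb E\exp\Big(\frac p\varepsilon\log^q\big(2+\|Y^\varepsilon\|_{\mathcal R[t,t+T]}\big)\Big)\le e^{C_{p,q}/\varepsilon}, \tag{32}$$
uniformly in $\varepsilon$ and $t$.

If $\gamma<1/2$, we may take $q=1$. Jensen's inequality then gives the moment bounds in (i). The assertion about $\mu$ follows by integrating a stationary solution over $[0,1]$.

Finally, (32) shows that $\limsup_{\varepsilon\to0}\varepsilon\log\mathbb E\,e^{2g/\varepsilon}<\infty$ for the functionals in (ii). This is the moment condition in Varadhan's lemma [7, Theorem 4.3.1]. Together with Theorem 1(a) and (c), it proves (ii). ∎
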